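\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{subsec}[thm]{}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\PT}{\mathsf{P}^{n}\mathsf{Top}}
\newcommand{\Gwg}[1]{\mathsf{Gpd}_{\mathrm{wg}}^{#1}}
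\newcommand{\Ghd}[1]{\mathsf{Gpd}_{\mathrm{hd}}^{#1}}
\newcommand{\Pwg}[1]{\mathsf{PsGpd}_{\mathrm{wg}}^{#1}}
\newcommand{\Phd}[1]{\mathsf{PsGpd}_{\mathrm{hd}}^{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bd}{\overline{\delta}}
\newcommand{\Ce}{\check{C}}
\newcommand{\sli}[1]{\langle #1\rangle}

\title{Algebraic models of $n$-types from iterated \v{C}ech nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P15; 55U10, 18N50}
\keywords{$n$-type, $n$-fold groupoid, weakly globular, \v{C}ech nerve}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Blanc and Paoli that weakly globular
$n$-fold groupoids represent all $n$-types, and that their pseudo version has the
same homotopy category as $n$-types. We write the fundamental $n$-fold groupoid as
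the set of components of an iterated \v{C}ech nerve, and compare it with an
arbitrary model by enlarging the space of objects. Tamsamani's theorem,
discretization functors and spectral sequences are not needed.
\end{abstract}

\maketitle

\section{Introduction and summary}

A space is an \emph{$n$-type} if its homotopy groups vanish above dimension $n$.
A $1$-type is determined by its fundamental groupoid, and one would like an equally
algebraic description for every $n$. For connected spaces this is provided by
Loday's $\mathrm{cat}^n$-groups \cite{Lo,BCD}. Models which need no connectivity
hypothesis include the double groupoids of \cite{CHR} for $n=2$, and, for all $n$,
Tamsamani's weak $n$-groupoids \cite{Ta1,Ta2} and Paoli's groupoidal weakly globular
$n$-fold categories \cite{Pa}.

In \cite{BP}, Blanc and Paoli introduced the category $\Gwg{n}$ of \emph{weakly
globular $n$-fold groupoids} and the larger category $\Pwg{n}$ of \emph{weakly
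globular pseudo $n$-fold groupoids}. They related both to the category $\PT$ of
$n$-types by a fundamental $n$-fold groupoid functor $\hQ_n$ and a classifying space
functor $B$. The purpose of this paper is to give a simpler proof of their two main
theorems. All the definitions are recalled below.

\begin{para}{Main results}
A map in either category is a weak equivalence if $B$ makes it one, and $\ho$ denotes
localization at the weak equivalences. For $n\geq1$ we prove:

\begin{thma}\leavevmode
\begin{enumerate}
\item[(a)] $\hQ_n$ and $B$ induce functors between $\ho\PT$ and $\ho\Gwg{n}$ with
$B\hQ_n\cong\Id$. Thus $\hQ_n$ embeds $\ho\PT$ faithfully in $\ho\Gwg{n}$.
\item[(b)] The functor $\Pi_0\colon\Gwg{n}\to\Gwg{n-1}$ models the $(n-1)$st
Postnikov section, and $\Pi_0\hQ_n\cong\hQ_{n-1}$ naturally.
\item[(c)] For $G\in\Gwg{n}$, and more generally for $G\in\Pwg{n}$, the algebraic
homotopy groups satisfy $\omega_k(G,x)\cong\pi_k(BG,x)$ naturally, for
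$0\leq k\leq n$.
\end{enumerate}
\end{thma}
\noindent[See \S\ref{proofA}.]

\begin{thmb}
$\hQ_n$ and $B$ induce mutually inverse equivalences
\[
\ho\PT\ \simeq\ \ho\Pwg{n}.
\]
More precisely, natural zigzags of weak equivalences connect $X$ with $\hQ_nBX$ in
$\Pwg{n}$, for every $X\in\Pwg{n}$, and the Postnikov section $P^nT$ with $B\hQ_nT$
in $\PT$, for every topological space $T$.
\end{thmb}
\noindent[See \S\ref{proofB}.]
\end{para}

\begin{para}{The method}
The proof in \cite{BP} computes $\hQ_n$ using fibrancy conditions on multisimplicial
sets and the results of \cite{BP1} on double groupoids. It obtains homotopy groups
from the Bousfield--Friedlander spectral sequence. For Theorem B it discretizes the
objects of cells, and then invokes Tamsamani's theorem that weak $n$-groupoids model
$n$-types. The later equivalence \cite[Theorem 12.3.11]{Pa} also passes through
Tamsamani's theorem. We replace all of this by three observations.

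\begin{enumerate}
\item The pseudo model has a homotopy invariant description, and its Postnikov
sections and homotopy groups come from a single induction
(Propositions \ref{trunc} and \ref{recog}).
\item The fundamental $n$-fold groupoid of a Kan complex is $\pi_0$ of an $n$-fold
simplicial space which is a \v{C}ech nerve in each direction (Theorem \ref{formula}).
\item Two Segal groupoids with the same realization both map to a third, whose space
of objects is the \emph{disjoint union} of theirs (Lemma \ref{cospan}). A disjoint
union of $0$-types is a $0$-type, so this preserves weak globularity. It also involves
no choices, so it can be iterated.
\end{enumerate}

Apart from elementary simplicial homotopy theory, the only result we quote is the
classical Segal--Puppe theorem on realizations (\S\ref{standard}).
\end{para}

\begin{para}{Sources of the ideas}
The plan for Theorem A is Tamsamani's \cite[\S\S3.1--3.3]{Ta2}. He writes his
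Poincar\'e $n$-groupoid as $\pi_0$ of an iterated path construction, and compares it
with the given space using Segal's delooping theorem. We carry out this plan with the
functors $L_k$ of \cite[\S4.B]{BP}, where the recursion \eqref{rec} for the
fundamental $n$-fold groupoid already appears. The object $C(U)$ of Lemma
\ref{cospan} is Tamsamani's path construction when $U$ is the set of points of the
space. Behind that lemma is the principle that groupoid objects in spaces are
\v{C}ech nerves; see \cite[\S6.1.2]{Lu}, and \cite{AF} for an iterated version.
Lemma \ref{deloop} is Segal's delooping argument \cite{Se}, and Lemma \ref{slice}
collects standard properties of slices (cf.\ \cite{Jo}). We prove both in the form
we need.
\end{para}

\begin{para}{Organization}
Section \ref{sseg} treats Segal groupoids and their iterates, and Section \ref{smod}
identifies the pseudo model in these terms. Section \ref{sfund} computes $\hQ_n$ and
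proves Theorem A. Section \ref{sequiv} proves Theorem B.
\end{para}

\section{Iterated Segal groupoids}\label{sseg}

In this section we show that taking components of an $n$-fold iterated Segal groupoid
has the effect of passing to the $n$-th Postnikov section.

\subsection{Simplicial preliminaries}

From now on a \emph{space} is a simplicial set, and sets are regarded as discrete
spaces. We identify a groupoid with its nerve. An \emph{$n$-fold groupoid} is then an
$n$-fold simplicial set all of whose rows, in all directions, are groupoids.

\begin{para}{Notation}
Let $X$ be a multisimplicial set. We write $\delta X$ for its diagonal and
$BX=|\delta X|$. A map $f$ is a \emph{weak equivalence} if $\delta f$ is one; in
\cite{BP} these are called geometric weak equivalences.

Fixing the \emph{first} index gives $X_k$, and a bar over a functor means that it is
applied to each $X_k$. Thus $\bd X$ is the simplicial space $k\mapsto\delta X_k$, and
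$\delta\bd X=\delta X$. A map is a \emph{levelwise} weak equivalence if it is a weak
equivalence on each $X_k$.

Taking components in the \emph{last} direction gives $\Pi_0X$. There is a natural map
$X\to\Pi_0X$, the target being viewed as constant in that direction. An $n$-fold
simplicial space is an $(n+1)$-fold simplicial set whose last direction is internal
to the spaces, so that $\Pi_0$ applies $\pi_0$ to each space.

An \emph{$m$-equivalence} of spaces is a map which is bijective on $\pi_j$ for
$j\leq m$, at all base points. An \emph{$m$-truncation} is an $m$-equivalence whose
target is an $m$-type.
\end{para}

\begin{para}{Standard facts}\label{standard}
We use the right proper Kan--Quillen model structure, and the fact that a levelwise
weak equivalence is a weak equivalence \cite[IV, Proposition 1.7]{GJ}.

We also use the \emph{Segal--Puppe theorem} (\cite[Proposition 1.6]{Se}, \cite{Pu};
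see also \cite[Theorem 2.12]{ER}). Let $P\to Y$ be a map of simplicial spaces such
that every face operator induces weak equivalences from the homotopy fibres of
$P_k\to Y_k$ to the corresponding homotopy fibres of $P_{k-1}\to Y_{k-1}$. Then
$P_0$ is the homotopy pullback of $Y_0\to\delta Y\leftarrow\delta P$.
\end{para}

\subsection{Segal groupoids}

\begin{defn}\label{dseg}
A simplicial space $Y$ is a \emph{Segal groupoid} if:
\begin{enumerate}
\item[(i)] $Y_0$ is a $0$-type;
\item[(ii)] the map $Y_k\to Y_1\times_{\pi_0Y_0}\dots\times_{\pi_0Y_0}Y_1$ is a weak
equivalence for $k\geq2$;
\item[(iii)] $\Pi_0Y$ is a groupoid.
\end{enumerate}
\end{defn}

These conditions are invariant under levelwise weak equivalences and pass to retracts.
Write $Y(a_0,\dots,a_k)$ for the fibres of the vertex map $Y_k\to(\pi_0Y_0)^{k+1}$.
Condition (ii) says that $Y(a_0,\dots,a_k)\to\prod_iY(a_{i-1},a_i)$ is a weak
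equivalence. It implies that $\Pi_0Y$ is the nerve of a category.

The \emph{\v{C}ech nerve} of a map $u\colon E\to T$ is the simplicial object $\Ce(u)$
with $\Ce(u)_k=E\times_T\dots\times_TE$ ($k+1$ factors).

\begin{lemma}\label{cech}
If $u\colon E\to T$ is a surjection of spaces, then $\delta\Ce(u)\to T$ is a weak
equivalence. If moreover $u$ is a fibration and $E$ is a $0$-type, then $\Ce(u)$ is a
Segal groupoid.
\end{lemma}

\begin{proof}
In internal degree $m$, $\Ce(u)$ is the nerve of an equivalence relation with quotient
$T_m$. This gives the first claim. For the second, the two maps $\Ce(u)_1\to E$ are
fibrations. Hence $\Ce(u)_k=\Ce(u)_1\times_E\dots\times_E\Ce(u)_1$ is a homotopy fibre
product, and (ii) follows because $E\to\pi_0E$ is a weak equivalence. Exchanging the
factors of $E\times_TE$ provides the inverses needed for (iii).
\end{proof}

\begin{lemma}\label{deloop}
Let $Y$ be a Segal groupoid.
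\begin{enumerate}
\item[(a)] The map $\delta Y\to\Pi_0Y$ is a $1$-equivalence.
\item[(b)] For $j\geq1$ and each vertex $y$ of $Y_0$ there is a natural isomorphism
$\pi_{j+1}(\delta Y,y)\cong\pi_j(Y_1,s_0y)$.
\item[(c)] If $\delta Y$ is a $0$-type, so is each $Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spans $Y(a,b)\times Y(b,c)\xleftarrow{\simeq}Y(a,b,c)\xrightarrow{d_1}Y(a,c)$
define a composition in the homotopy category. It is associative and unital, as one
sees from $Y_3$ and the degeneracies. So by (iii), composing with any vertex of
$Y(b,c)$ is an equivalence $Y(a,b)\simeq Y(a,c)$.

Let $a$ be the component of $y$, and put
$P_k=\coprod_{b_0,\dots,b_k}Y(a,b_0,\dots,b_k)\subseteq Y_{k+1}$. The operators
$d_{i+1}$ and $s_{i+1}$ of $Y$ make $P$ a simplicial space. It is augmented over
$Y(a)$ with extra degeneracy $s_0$, so $\delta P\simeq Y(a)$ is weakly contractible.

By (ii), the simplicial map $d_0\colon P\to Y$ has homotopy fibre $Y(a,b_0)$ over the
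points of $Y(b_0,\dots,b_k)$. On these fibres the zeroth face of $P$ induces
composition with a vertex of $Y(b_0,b_1)$, and the other faces induce the identity.
The Segal--Puppe theorem therefore applies. Restricting to the component $Y(a)$ of
$Y_0$, we obtain a homotopy cartesian square
\[
\xymatrix@R=14pt{Y(a,a)\ar[r]\ar[d]&\delta P\ar[d]\\ Y(a)\ar[r]&\delta Y}
\]
with two weakly contractible corners. Hence
$\pi_{j+1}(\delta Y,y)\cong\pi_j(Y(a,a),s_0y)$ for all $j\geq0$, naturally in $(Y,y)$.

This proves (b). The case $j=0$, applied to the map of Segal groupoids $Y\to\Pi_0Y$,
shows that $\delta Y\to\Pi_0Y$ is bijective on $\pi_1$. It is bijective on $\pi_0$
because both sides give the coequalizer of $\pi_0Y_1\rightrightarrows\pi_0Y_0$. This
proves (a). In case (c) each $Y(a,a)$ is weakly contractible, hence so is each
nonempty $Y(a,b)$, and we conclude by (ii).
\end{proof}

\subsection{Iteration}

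\begin{defn}\label{diter}
Let $\cG^0$ be the category of spaces and $\cA^0$ the category of sets. For $n\geq1$,
let $\cG^n$ (respectively $\cA^n$) be the category of those simplicial objects $X$ in
$\cG^{n-1}$ (respectively $\cA^{n-1}$) for which $\bd X$ is a Segal groupoid.
\end{defn}

Thus $\cG^n$ consists of $n$-fold simplicial spaces, and $\cA^n$ consists of the
objects of $\cG^n$ whose spaces are discrete. Since $\cA^1$ is the category of
groupoids, we also have $\cA^n\subseteq\cG^{n-1}$, by regarding the last direction as
internal. By induction, $\cA^n$ is closed under retracts. Below we use the same letter
for a base point and for its degeneracies and images.

\begin{prop}\label{trunc}
Let $X\in\cG^n$.
\begin{enumerate}
\item[(a)] $\Pi_0X\in\cA^n$, and $\delta X\to\delta\Pi_0X$ is an $n$-truncation.
\item[(b)] $\pi_{n+j}(\delta X,x)\cong\pi_j(X_{1\dots1},x)$ naturally, for $j\geq1$
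and each vertex $x$ of $X_{0\dots0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (b) is Lemma \ref{deloop}(b) applied $n$ times. We prove (a) by induction, the
case $n=0$ being clear. Put $Y=\bd X$ and $Y'=\bd\Pi_0X$. By induction
$\Pi_0X_k\in\cA^{n-1}$, and each $Y_k\to Y'_k$ is an $(n-1)$-truncation. In particular
$Y'_0$ is a $0$-type and $\Pi_0Y'=\Pi_0Y$. Truncations are preserved by finite products
and disjoint unions, so the maps \ref{dseg}(ii) for $Y'$ are $(n-1)$-equivalences
between $(n-1)$-types. Hence $Y'$ is a Segal groupoid, and $\Pi_0X\in\cA^n$.

Now $\delta Y\to\delta Y'$ is a $1$-equivalence by Lemma \ref{deloop}(a). By Lemma
\ref{deloop}(b) it is bijective on $\pi_{j+1}$ for $1\leq j\leq n-1$, and
$\pi_{j+1}\delta Y'=0$ for $j\geq n$.
\end{proof}

Following \cite{BP}, we define the \emph{algebraic homotopy groups} of $X\in\cA^n$
at $x\in X_{0\dots0}$. Let $\omega_0(X,x)=\Pi_0^nX$. For $1\leq k\leq n$, let
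$\omega_k(X,x)$ be the automorphism group of $x$ in the groupoid
$(\Pi_0^{n-k}X)_{1\dots1}$, with $k-1$ indices fixed.

\begin{cor}\label{post}
Let $X\in\cA^n$, with $n\geq1$. Then $\delta X$ is an $n$-type, $\Pi_0X\in\cA^{n-1}$,
and $\delta X\to\delta\Pi_0X$ is an $(n-1)$-truncation. Moreover,
$\pi_k(\delta X,x)\cong\omega_k(X,x)$ naturally for $0\leq k\leq n$. In particular,
the functors $\omega_k$ detect the weak equivalences of $\cA^n$.
\end{cor}

\begin{proof}
For the first sentence of the conclusion, apply Proposition \ref{trunc}(a) to $X$,
first as a discrete object of $\cG^n$ and then as an object of $\cG^{n-1}$. It follows
that $\pi_k\delta X\cong\pi_k\delta\Pi_0^{n-k}X$. For $k\geq1$, apply Proposition
\ref{trunc}(b) with $j=1$ to $\Pi_0^{n-k}X\in\cA^k\subseteq\cG^{k-1}$.
\end{proof}

\section{The weakly globular models}\label{smod}

We now recall the four categories of \cite[\S\S3, 6.A]{BP}, and show that the largest
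of them is $\cA^n$.

\begin{defn}\label{dmodels}
For $n=1$, both $\Gwg{1}$ and $\Pwg{1}$ are the category of groupoids, and both
$\Ghd{1}$ and $\Phd{1}$ consist of the equivalence relations. For $n\geq2$, each is a
full subcategory of the $(n-1)$-fold simplicial groupoids, which we view as $n$-fold
simplicial sets. Say that $X$ satisfies the \emph{Segal condition} if $\bd X$ satisfies
\ref{dseg}(ii). Since $\delta$ preserves fibre products, this says that the induced
Segal maps of \cite{BP} are weak equivalences. Then:
\begin{itemize}
\item $X\in\Phd{n}$ if $\Pi_0X$ and all the $X_k$ lie in $\Phd{n-1}$, and the Segal
condition holds.
\item $X\in\Pwg{n}$ if $X_0\in\Phd{n-1}$, if $\Pi_0X$ and the $X_k$ for $k\geq1$ lie in
$\Pwg{n-1}$, and if the Segal condition holds.
\item $X\in\Ghd{n}$ if $X$ is isomorphic to the \v{C}ech nerve of a split epimorphism
in $\Ghd{n-1}$.
\item $X\in\Gwg{n}$ if $X$ is an $n$-fold groupoid with $X_0\in\Ghd{n-1}$, if $\Pi_0X$
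and the $X_k$ for $k\geq1$ lie in $\Gwg{n-1}$, and if the Segal condition holds.
\end{itemize}
We let $\Gwg{0}$ be the category of sets.
\end{defn}

\begin{remark}
Two further clauses in the definitions of \cite{BP} hold automatically. First, every
groupoid making up an object $X\in\Phd{n}$ is an equivalence relation, by induction,
so $X\to\Pi_0X$ is an equivalence on each of them. Second, $\Pi_0$ preserves weak
equivalences, by Corollary \ref{post} and the next proposition. We have also corrected
two evident misprints: ``hd'' for ``wg'' in the clause on $\Pi_0$ in the definition of
$\Pwg{n}$, and an index $n-k$ for $k$ in the definition of $\omega_k$.
\end{remark}

\begin{prop}\label{recog}
For $n\geq1$ we have $\Gwg{n}\subseteq\Pwg{n}=\cA^n$, and $\Phd{n}$ consists of those
$X\in\cA^n$ for which $\delta X$ is a $0$-type.
\end{prop}

\begin{proof}
We use induction, the case $n=1$ being clear. Note first that $\delta X$ is a $0$-type
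whenever $X$ lies in $\Phd{n}$ or $\Ghd{n}$. This follows inductively from
$\delta X\simeq\delta\Pi_0X$ in the first case, and from Lemma \ref{cech} in the
second.

Let $X$ lie in $\Phd{n}$, $\Pwg{n}$ or $\Gwg{n}$. By induction, $\Pi_0X$ and the $X_k$
for $k\geq1$ lie in $\cA^{n-1}$. So does $X_0$, being a retract of $X_1$. The
simplicial space $\bd X$ satisfies \ref{dseg}(i) by the previous paragraph, and (ii) by
definition. It satisfies (iii) because $\Pi_0\bd X=\Pi_0\bd\Pi_0X$ and
$\Pi_0X\in\cA^{n-1}$. Hence $X\in\cA^n$.

Conversely, let $X\in\cA^n$. Then $\Pi_0X\in\cA^{n-1}$ by Corollary \ref{post}, each
$X_k$ lies in $\cA^{n-1}$, and $\delta X_0$ is a $0$-type. So $X\in\Pwg{n}$ by
induction. If $\delta X$ is a $0$-type, then so are $\delta\Pi_0X$ and all the
$\delta X_k$, by Corollary \ref{post} and Lemma \ref{deloop}(c). Thus $X\in\Phd{n}$.
\end{proof}

\section{The fundamental $n$-fold groupoid}\label{sfund}

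For a space $X$, let $\Or_nX$ be the $n$-fold simplicial set
\[
(\Or_nX)_{p_1\dots p_n}=\Hom(\Delta^{p_1}*\dots*\Delta^{p_n},X)=X_{p_1+\dots+p_n+n-1},
\]
where $*$ is the join. As in \cite[\S2.C]{BP}, $Q_nX$ is the $n$-fold groupoid
receiving the universal map from $\Or_nX$, and $\hQ_n=Q_n\cS$, where $\cS$ is the
singular set functor. We put $Q_0=\pi_0$. In this section we compute $Q_nX$ for Kan
complexes $X$, and deduce Theorem A.

\subsection{Slices}

A \emph{complex} will mean a finite ordered simplicial complex, possibly empty, viewed
as a space. For a complex $K$ and a space $X$, define a space $X\sli{K}$ by
\[
X\sli{K}_m=\Hom(K*\Delta^m,X).
\]
Then $X\sli{\emptyset}=X$, and $\Hom(M,X\sli{K})=\Hom(K*M,X)$ for connected $M$. Hence
$X\sli{K}\sli{K'}=X\sli{K*K'}$.

\begin{lemma}\label{slice}
Let $X$ be a Kan complex.
\begin{enumerate}
\item[(a)] For $K\subseteq K'$, the map $X\sli{K'}\to X\sli{K}$ is a surjective
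fibration. In particular, each $X\sli{K}$ is a Kan complex.
\item[(b)] If $K$ is weakly contractible, $X\sli{K}$ is a $0$-type with
$\pi_0X\sli{K}=\Hom(K,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A join is weakly contractible if one of its factors is, and maps to $X$ extend along
any inclusion of weakly contractible complexes. For (a), apply this to
$K*\Delta^m\subseteq K'*\Delta^m$ and to
$(K*\Delta^m)\cup(K'*\Lambda^m_i)\subseteq K'*\Delta^m$. The union is weakly
contractible, since its two pieces and their intersection $K*\Lambda^m_i$ are. For (b),
apply it to $K*\partial\Delta^m\subseteq K*\Delta^m$. This shows that the restriction
map from $X\sli{K}$ to the set $\Hom(K,X)$ is a trivial fibration.
\end{proof}

\subsection{A closed formula}

\begin{defn}
Let $V_k\subseteq\Delta^k$ be the discrete complex of vertices. For a Kan complex $X$,
define an $n$-fold simplicial space $L^nX$, augmented over $L^0X=X$, by
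\[
(L^nX)_{p_1\dots p_n}=X\sli{V_{p_1}*\dots*V_{p_n}}.
\]
We write $LX=L^1X$ and $L_kX=X\sli{V_k}$, so that $(L^nX)_k=L^{n-1}(L_kX)$.
\end{defn}

For any complexes $K$ and $M$, the join $K*V_k*M$ is the union of $k+1$ copies of
$K*\Delta^0*M$ along $K*M$. Therefore
\begin{equation}\label{row}
X\sli{K*V_\bullet*M}=\Ce\bigl(X\sli{K*\Delta^0*M}\to X\sli{K*M}\bigr).
\end{equation}
By Lemmas \ref{slice} and \ref{cech}, \eqref{row} is a Segal groupoid whose diagonal
maps to $X\sli{K*M}$ by a weak equivalence. Every row of $L^nX$ is of this form.

\begin{thm}\label{formula}
For Kan complexes $X$ there is a natural isomorphism $Q_nX\cong\Pi_0L^nX$.
\end{thm}

\begin{proof}
We may assume $n\geq1$. For $0\leq i\leq n$, define an $n$-fold simplicial set $Z^i$ by
\[
Z^i_{p_1\dots p_n}=
\pi_0X\sli{\Delta^{p_1}*\dots*\Delta^{p_i}*V_{p_{i+1}}*\dots*V_{p_n}}.
\]
Restriction gives maps $Z^n\to\dots\to Z^0$. Here $Z^n=\Or_nX$ by Lemma \ref{slice}(b),
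and $Z^0=\Pi_0L^nX$ is an $n$-fold groupoid by \eqref{row}. We claim that on each row
in direction $i$, the map $Z^i\to Z^{i-1}$ is the universal map to a groupoid. Granting
this, a map from $Z^i$ to an $n$-fold groupoid factors uniquely through $Z^{i-1}$ on
each such row. By uniqueness, these factorizations commute with the operators in the
other directions. Hence $Z^n\to Z^0$ has the universal property defining $Q_nX$.

On a row, the map in question is obtained by applying $\Pi_0$ to a map
\[
W=X\sli{K*\Delta^\bullet*M}\ \longrightarrow\ W'=X\sli{K*V_\bullet*M}
\]
of simplicial spaces over $X\sli{K*M}$. We know that $\delta W'\to X\sli{K*M}$ is a
weak equivalence. So is $\delta W\to X\sli{K*M}$: in internal degree $m$ the
augmentation of $W$ is a trivial fibration, because
\[
K*\partial\Delta^k*M*\Delta^m\ \subseteq\ K*\Delta^k*M*\Delta^m
\]
is an inclusion of weakly contractible complexes. Thus $\delta W\to\delta W'$ is a weak
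equivalence. Next, $\delta W\to\Pi_0W$ is a weak equivalence by Lemma \ref{slice}(b),
and $\delta W'\to\Pi_0W'$ is a $1$-equivalence by Lemma \ref{deloop}(a). So
$\Pi_0W\to\Pi_0W'$ is a $1$-equivalence to a groupoid. It is bijective on vertices, as
$V_0=\Delta^0$. It therefore identifies $\Pi_0W'$ with the fundamental groupoid of
$\Pi_0W$, as claimed.
\end{proof}

The formula yields natural isomorphisms
\begin{equation}\label{rec}
(Q_nX)_k\cong Q_{n-1}L_kX\qquad\text{and}\qquad\Pi_0Q_nX\cong Q_{n-1}X.
\end{equation}
The first is immediate. For the second, take $K=V_{p_1}*\dots*V_{p_{n-1}}$ and
$M=\emptyset$ in \eqref{row}, and apply $\pi_0$ to the weak equivalence from its
diagonal to $X\sli{K}$.

\subsection{Homotopy type and weak globularity}

\begin{prop}\label{htype}
Let $n\geq0$.
\begin{enumerate}
\item[(a)] If $X$ is a Kan complex, then $Q_nX\in\cA^n$, and in the natural span
\[
X\longleftarrow\delta L^nX\longrightarrow\delta Q_nX
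\]
the left map is a weak equivalence and the right map is an $n$-truncation. In
particular, $Q_n$ preserves weak equivalences of Kan complexes.
\item[(b)] If $Y$ is a Segal groupoid of Kan complexes, then $\bQ_nY\in\cA^{n+1}$.
Moreover, $\bQ_n$ preserves weak equivalences between such $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We show by induction that $L^nX\in\cG^n$ and that $\delta L^nX\to X$ is a weak
equivalence. This is trivial for $n=0$. Assume it for $n$, and let $Y$ be as in (b).
Then $\bL^nY$ is a simplicial object in $\cG^n$, and $\bd\,\bL^nY\to Y$ is a levelwise
weak equivalence. Hence $\bL^nY\in\cG^{n+1}$, and $\delta\bL^nY\to\delta Y$ is a weak
equivalence. Taking $Y=LX$ gives the statement for $n+1$, since
$\bL^nLX=L^{n+1}X$ and $\delta LX\to X$ is a weak equivalence by \eqref{row}.

Now (a) and (b) follow from Theorem \ref{formula} and Proposition \ref{trunc}(a),
applied to $L^nX$ and to $\bL^nY$ respectively.
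\end{proof}

\begin{prop}\label{wg}
Let $X$ be a Kan complex and $n\geq1$. Then $Q_nX\in\Gwg{n}$. If $X$ is a $0$-type,
then $Q_nX\in\Ghd{n}$.
\end{prop}

\begin{proof}
Both claims are clear for $n=1$, and we use induction. By \eqref{rec}, $\Pi_0Q_nX$ and
all the $(Q_nX)_k$ lie in $\Gwg{n-1}$. Also $(Q_nX)_0=Q_{n-1}L_0X$ lies in
$\Ghd{n-1}$, since $L_0X$ is a $0$-type. The Segal condition holds because
$Q_nX\in\cA^n$. Hence $Q_nX\in\Gwg{n}$.

Now let $X$ be a $0$-type. Then $u\colon L_0X\to X$ is a surjective fibration between
$0$-types. It has a section, because each component of $L_0X$ maps to a component of
$X$ by a trivial fibration. So $Q_{n-1}u$ is a split epimorphism in $\Ghd{n-1}$, and it
remains to show that $Q_nX\cong\Ce(Q_{n-1}u)$.

The fibre powers of a fibration between $0$-types are homotopy fibre products, so they
are $0$-types and are preserved by $\pi_0$. Thus each $L_k$ preserves $0$-types, and
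$X\sli{M}$ is a $0$-type for $M=V_{p_2}*\dots*V_{p_n}$. By \eqref{row} we then have
\[
\pi_0X\sli{V_k*M}\cong\Ce\bigl(\pi_0X\sli{\Delta^0*M}\to\pi_0X\sli{M}\bigr)_k,
\]
which is the required isomorphism in degree $(k,p_2,\dots,p_n)$.
\end{proof}

\begin{para}{Proof of Theorem A}\label{proofA}
By Propositions \ref{htype}(a) and \ref{wg}, $\hQ_n$ lands in $\Gwg{n}$ and preserves
weak equivalences. By Proposition \ref{recog} and Corollary \ref{post}, $B$ sends
$\Gwg{n}\subseteq\Pwg{n}$ to $\PT$. For every topological space $T$, Proposition
\ref{htype}(a) gives natural maps
\begin{equation}\label{span}
T\xleftarrow{\ \simeq\ }|\cS T|\xleftarrow{\ \simeq\ }|\delta L^n\cS T|
\longrightarrow B\hQ_nT,
\end{equation}
the last of which is an $n$-truncation. If $T$ is an $n$-type, all three are weak
equivalences, which proves (a). Parts (b) and (c) follow from \eqref{rec}, Corollary
\ref{post} and Proposition \ref{recog}. That corollary also shows that the weak
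equivalences are the algebraic ones used in \cite{BP} to define $\ho\Gwg{n}$.\qed
\end{para}

\section{The equivalence of homotopy categories}\label{sequiv}

It remains to connect an arbitrary $X\in\cA^n$ with $\hQ_nBX$. We do this one
direction at a time, using the following lemma. Write $R=\cS|-|$, so that
$\hQ_nBX=Q_nR\delta X$.

\begin{lemma}\label{cospan}
Let $Y$ be a Segal groupoid of Kan complexes, and put $T=R\delta Y$. There are a Segal
groupoid $C$ of Kan complexes and weak equivalences
\[
Y\longrightarrow C\longleftarrow LT,
\]
all natural in $Y$.
\end{lemma}

\begin{proof}
For a map of spaces $U\to T$, define a simplicial space $C(U)$ by
\[
C(U)_k=U^{k+1}\times_{T^{k+1}}T^{\Delta^k},
\]
where the fibration $T^{\Delta^k}\to T^{k+1}$ is evaluation at the vertices. The
diagonal of a simplicial space $Z$ is the coend of $Z_k\times\Delta^k$. So a map
$Z\to C(U)$ is the same as a pair of maps $Z_0\to U$ and $\delta Z\to T$ which induce
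the same map $Z_0\to T$. In particular, the identity of $C(U)$ gives a map
$\varepsilon\colon\delta C(U)\to T$.

Take $U=Y_0\amalg L_0T$ and $C=C(U)$. The space $U$ is a Kan complex and a $0$-type,
and it surjects onto $T$. Each $C_k$ is a Kan complex, being fibred over $U^{k+1}$. The
inclusions of the two summands of $U$, together with the weak equivalences
$\delta Y\to T$ and $\delta LT\to T$, define maps $Y\to C\leftarrow LT$ whose diagonals
are maps over $T$. All of this is natural in $Y$. It therefore suffices to show that
$C$ is a Segal groupoid and that $\varepsilon$ is a weak equivalence.

Factor $U\to T$ as a weak equivalence $U\to E$ followed by a fibration
$v\colon E\to T$, which is then surjective. Consider the maps
\[
C(U)\longrightarrow C(E)\longleftarrow\Ce(v),
\]
whose diagonals are maps over $T$. In degree $k$ the first is the pullback of the weak
equivalence $U^{k+1}\to E^{k+1}$ along the fibration $C(E)_k\to E^{k+1}$. The second is
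the pullback of the weak equivalence $T\to T^{\Delta^k}$ along the fibration
$C(E)_k\to T^{\Delta^k}$. So both are levelwise weak equivalences, and Lemma \ref{cech}
completes the proof.
\end{proof}

\begin{thm}\label{zigzag}
For each $n\geq0$, the endofunctors $\Id$ and $Q_nR\delta$ of $\cA^n$ are connected by
a finite zigzag of natural weak equivalences between endofunctors of $\cA^n$.
\end{thm}

\begin{proof}
For $n=0$ this is the bijection $X\cong\pi_0RX$. Let $n\geq1$ and $X\in\cA^n$, and
put $Y_k=R\delta X_k$. Then $Y$ is a Segal groupoid of Kan complexes, and it receives a
levelwise weak equivalence from $\bd X$.

Apply the zigzag for $n-1$ to each $X_k$. By naturality, we obtain a zigzag of
levelwise weak equivalences from $X$ to $\bQ_{n-1}Y$, through simplicial objects in
$\cA^{n-1}$. All its terms lie in $\cA^n$, because being a Segal groupoid is invariant
under levelwise weak equivalences. With $C$ and $T=R\delta Y$ as in Lemma \ref{cospan},
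we continue it by
\[
\bQ_{n-1}Y\longrightarrow\bQ_{n-1}C\longleftarrow\bQ_{n-1}LT\cong Q_nT
\longleftarrow Q_nR\delta X .
\]
The isomorphism is \eqref{rec}, and the last map is induced by $\delta X\to\delta Y$.
These are weak equivalences in $\cA^n$ by Proposition \ref{htype}, and they are natural
in $X$.
\end{proof}

\begin{para}{Proof of Theorem B}\label{proofB}
By Proposition \ref{recog}, $\Pwg{n}=\cA^n$. We saw in \S\ref{proofA} that $\hQ_n$ and
$B$ induce functors between $\ho\PT$ and $\ho\Pwg{n}$, and \eqref{span} gives
$B\hQ_n\cong\Id$. Theorem \ref{zigzag} gives the natural zigzag from $X$ to $\hQ_nBX$,
so $\hQ_nB\cong\Id$. Finally, for an arbitrary topological space $T$, apply a
functorial Postnikov section $P^n$ to \eqref{span} and append the weak equivalence
$B\hQ_nT\to P^nB\hQ_nT$. The result is a natural zigzag of weak equivalences in $\PT$
from $P^nT$ to $B\hQ_nT$.\qed
\end{para}

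\end{document}
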